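\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lg}{L^\gamma_\omega}
\newcommand{\Sb}{\bar S}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title[Large-scale Schauder estimates for stochastic PDEs]{Large-scale Schauder estimates for stochastic PDEs with measurable coefficients}
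\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study parabolic stochastic PDEs whose diffusion matrix and gradient noise are only bounded and measurable, and are in space either periodic or random with finite range of dependence. We prove Lipschitz and Schauder estimates on all large scales, in every moment $\gamma\ge2$, under the usual parabolic condition and with no assumption on the dependence on time. For time-independent coefficients we also prove homogenisation with an algebraic rate. The limit equation can be driven by a Wiener process independent of the original noise.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the It\^o equation in divergence form
\begin{equation}\label{eq}
\md u=\dv(a\nabla u+F)\vd t+(\sigma^k\cdot\nabla u+g^k)\vd w^k_t
\end{equation}
on subsets of $\R^n\times\R$. Here $w^1,w^2,\dots$ are independent Wiener processes relative to a filtration $(\F_t)_{t\in\R}$ on $(\Omega,\F,\mathbb P)$, and the index $k$ is summed. The free term $H=(F,g)$ is predictable with values in $\R^n\times\ell^2$. The coefficients are always \emph{admissible}: they are predictable and, for fixed $\lambda,\Lambda>0$,
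\begin{equation}\label{par}
|a\xi|\le\Lambda|\xi|,\qquad 2a\xi\cdot\xi-\sum_k(\sigma^k\cdot\xi)^2\ge\lambda|\xi|^2\qquad(\xi\in\R^n).
\end{equation}
Neither symmetry nor continuity is required. A typical instance is a scalar that diffuses through a heterogeneous medium while it is carried by an incompressible velocity field that is white in time.

A sharp Schauder theory for stochastic PDEs was asked for by Krylov \cite{Kr}. It was obtained by Du and Liu \cite{DL1,DL2} in H\"older spaces of functions with values in $\Lg=L^\gamma(\Omega)$; see \cite{Du,TY} for recent advances. This theory freezes the coefficients, so its constants depend on their H\"older norms and blow up for coefficients of the form $(a,\sigma)(x/\ep)$. For measurable coefficients, local boundedness and continuity at each fixed point were proved in \cite{DG}, and H\"older continuity for smooth $\sigma$ in \cite{ASV}. Even for $\sigma=0$, a small H\"older exponent is the most one can have in general.

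Deterministic equations with periodic or random coefficients behave much better: on large scales they obey Lipschitz and Schauder estimates. This goes back to Avellaneda and Lin \cite{AL} for periodic media and to Armstrong and Smart \cite{AS} for random media; see also \cite{GNO} and, for parabolic equations, \cite{GS,ABM}. Our aim is to prove such estimates for \eqref{eq}. The gradient noise scales like the diffusion, so it is not a perturbation at any scale. We work under one of two hypotheses.

\begin{itemize}
\item[(P)] The pair $(a,\sigma)$ is $\Z^n$-periodic in $x$. Its predictable dependence on $(t,\omega)$ is arbitrary.
\item[(R)] The pair $(a,\sigma)$ does not depend on $\omega$. It is a jointly measurable random field, the \emph{medium}, on a second probability space with probability $\bP$ and expectation $\bE$. Its law is invariant under $\Z^n$-translations in $x$. Its restrictions to $U\times\R$ and $V\times\R$ are independent whenever $\operatorname{dist}(U,V)\ge1$.
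\end{itemize}

The symbol $\E$ averages over $\Omega$ only. Write $B_r=\{|x|<r\}$ and $Q_r=B_r\times(-r^2,0]$.

\begin{definition}
A \emph{solution} in $B\times[s,T]$ is an adapted process in
\[
L^2(\Omega;C([s,T];L^2(B)))\cap L^2(\Omega\times(s,T);H^1(B))
\]
that satisfies \eqref{eq} in the sense of distributions in $x$.
\end{definition}

Fix $\gamma\ge2$ and $\alpha\in(0,1)$. Following \cite{DL1}, we measure solutions and free terms by
\begin{gather*}
M_r(u)=\sup_{-r^2\le t\le0}\Big(\E\fint_{B_r}|u(x,t)|^\gamma\vd x\Big)^{1/\gamma},\\
|H|_0=\sup_{Q_R}\|H\|_{\Lg},\qquad
[H]_\alpha=\sup_{(x,t),(y,t)\in Q_R}\frac{\|H(x,t)-H(y,t)\|_{\Lg}}{|x-y|^\alpha}.
\end{gather*}
Put $\N=R^{-1}M_R(u)+|H|_0+R^\alpha[H]_\alpha$. Let $\Pol_m(t)$ be the space of polynomials in $x$ of degree at most $m$ whose coefficients are $\F_t$-measurable and belong to $\Lg$. Our main theorem reads as follows.

\begin{theorem}\label{main}
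Assume {\rm(P)} or {\rm(R)} and let $\nu\in(0,n)$. There is a radius $r_*\ge1$, equal to $1$ in case {\rm(P)} and satisfying
\begin{equation}\label{tail}
\bP(r_*>r)\le C(n,\lambda,\Lambda,\nu)\exp(-r^\nu)
\end{equation}
in case {\rm(R)}, with the following property. Let $\gamma\ge2$, $\alpha\in(0,1)$ and $r_*\le r\le R$, and let $u$ solve \eqref{eq} in $Q_R$ with $\N<\infty$. Then
\begin{equation}\label{lip}
\inf_{c\in\Pol_0(-r^2)}M_r(u-c)\le Cr\N .
\end{equation}
Moreover, for every $t\in[-r^2,0]$, the estimate
\begin{equation}\label{sch}
\inf_{P\in\Pol_m(t)}\Big(\E\fint_{B_r}|u(x,t)-P(x)|^\gamma\vd x\Big)^{1/\gamma}
\le Cr\Big[\Big(\frac rR\Big)^{m-1+\alpha}+r^{-\beta}\Big]\N
\end{equation}
holds for $m=1$, and for every $m\ge1$ if $H=0$. The constants $C$ and $\beta>0$ depend only on $n,\lambda,\Lambda,\nu,\gamma,\alpha,m$.
\end{theorem}

Estimate \eqref{lip} is a Lipschitz bound in the parabolic metric. With Lemma \ref{energy} it gives $\E\fint_{Q_r}|\nabla u|^2\le C\N^2$ for $r_*\le r\le R/2$. It also gives a Liouville theorem: an ancient solution with $H=0$ and $M_R(u)=o(R)$ is constant in $(x,t)$. Estimate \eqref{sch} is the Campanato form of a $C^{m+\alpha}$ bound, and the term $r^{-\beta}$ accounts for the oscillation of $u$ on the scale of the medium. The range $\nu<n$ is the same as in the deterministic theory \cite{AS}.

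If the coefficients are H\"older continuous on their own scale, the Lipschitz bound becomes pointwise.

\begin{corollary}\label{cor}
Assume {\rm(P)}, and let the $C^\alpha$ seminorms of $a$ and $\sigma$ in $x$ be bounded uniformly in $(t,\omega)$. Let $0<\ep\le1$, and let $u$ solve \eqref{eq} in $Q_1$ with coefficients $(a,\sigma)(x/\ep,t)$. Then $u$ has a version such that, in $Q_{1/2}$,
\[
\|u(x,t)-u(y,s)\|_{\Lg}\le C\big(|x-y|+|t-s|^{1/2}\big)\N ,
\]
with $C$ independent of $\ep$. In particular $\|\nabla u\|_{\Lg}\le C\N$ almost everywhere in $Q_{1/2}$.
\end{corollary}

Our second theorem identifies the equation that governs the large scales.

\begin{theorem}\label{hom}
Assume {\rm(R)} with coefficients independent of $t$. For $f\in H^1(\R^n)$, let $u^\ep$ solve \eqref{eq} in $\R^n\times[0,1]$ with coefficients $(a,\sigma)(x/\ep)$, $H=0$ and $u^\ep(0)=f$. There are constant symmetric matrices $A\ge\frac\lambda2I$ and $\Gamma\ge0$, vectors $\bar\sigma^k\in\R^n$ with $\sum_k|\bar\sigma^k|^2<\infty$, and adapted processes $X^\ep$, none depending on $f$ or on the realisation of the medium, such that the following hold.
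\begin{enumerate}
\item If $\partial_tv=A:\nabla^2v$ and $v(0)=f$, then for $0<\ep\le1$
\[
\sup_{0\le t\le1}\bE\,\E\int_{\R^n}|u^\ep(x,t)-v(x+X^\ep_t,t)|^2\vd x\le C\ep^\beta\|f\|^2_{H^1},
\]
where $C$ and $\beta>0$ depend only on $n,\lambda,\Lambda$.
\item As $\ep\to0$, the finite-dimensional distributions of $(X^\ep,w)$ converge to those of $(X,w)$. Here $X=\bar\sigma^kw^k+\Gamma^{1/2}w'$, and $w'$ is an $n$-dimensional Wiener process independent of $w$. Hence $(u^\ep(t),w)$ converges in law to $(\bar u(t),w)$, where $\bar u(x,t)=v(x+X_t,t)$ solves
\[
\md\bar u=\big(A+\tfrac12\bar\sigma^k\otimes\bar\sigma^k+\tfrac12\Gamma\big):\nabla^2\bar u\vd t+\bar\sigma^k\cdot\nabla\bar u\vd w^k_t+\Gamma^{1/2}\nabla\bar u\cdot\md w'_t .
\]
\item For $n=2$, $a=I$ and the single noise field $\sigma=(\cos2\pi x_1,\sin2\pi x_1)$, one has $\bar\sigma=0$ and $\Gamma\ne0$. In this example $u^\ep(t)$ does not converge in probability if $t>0$ and $f\ne0$.
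\end{enumerate}
\end{theorem}

In the example the given noise averages out completely, yet the limit is random.

The closest earlier result we know is that of Agresti \cite{Ag}, who uses large-scale regularity for the Stokes system with a particular family of high-frequency transport noises. Periodic equations of Zakai type were homogenised by Ichihara \cite{Ic}, and multiscale filters in \cite{INPY,BNP}. Additional limiting noises are familiar from slow--fast systems \cite{RXY}, and random moving frames from \cite{KP}. We know of no earlier Lipschitz or Schauder estimate for \eqref{eq} with general measurable $\sigma$ in a periodic or random medium. In contrast with \cite{GS,ABM}, Theorem \ref{main} needs no periodicity or mixing in time. We do not optimise $\beta$, and we do not treat boundaries, systems or non-divergence equations.

The usual proofs rest on correctors and two-scale expansions. Here a corrector depends on the past of the noise, and so does the solution, so estimating their product costs moments. We use neither correctors nor a homogenised equation to prove Theorem \ref{main}. Instead we show that the solution operator is close to its own average over the medium, and that this average is convolution with a random probability measure whose Fourier transform decays. Conditioning, together with interpolation against the maximum principle, then gives every moment without loss.

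Several tools are borrowed. Variance bounds from Meyers' estimate go back to Naddaf and Spencer \cite{NS}, and estimates of Meyers type for stochastic PDEs appear in \cite{BV}. The final iteration is of the kind used in \cite{AS}, and in Dini form in \cite{Wa,DL1}. Section \ref{s2} contains the integral estimates and Section \ref{s3} the averaging argument. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s4}, and Theorem \ref{hom} in Section \ref{s5}.

\section{Integral estimates}\label{s2}

In this section the coefficients are only assumed admissible. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega\times\R^n)$ and put $T_yf=f(\cdot+y)$. Constants depend on $n,\lambda,\Lambda$ and on the parameters of the statement at hand.

Let $f$ be $\F_s$-measurable with $\E\int|f|^2(1+|x|)^{-j}\vd x<\infty$ for some $j$. By the variational theory \cite{KR}, the Cauchy problem with $u(s)=f$ has a unique solution in the corresponding weighted energy class. For $H=0$ we denote its value at time $t$ by $S_{s,t}f$. These operators compose in time, preserve constants, and commute with multiplication by bounded $\F_s$-measurable random variables.

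Let $u(t)=S_{s,t}f$, and let $z$ solve \eqref{eq} with $z(s)=0$. The energy identity gives
\begin{equation}\label{en}
\frac{\md}{\md t}\|u\|_2^2\le-\lambda\|\nabla u\|_2^2,\qquad
\|z(t)\|_2^2+\int_s^t\|\nabla z\|_2^2\le C\int_s^t\|H\|_2^2 .
\end{equation}
The function $u-f$ has zero initial value and free term $(a\nabla f,\sigma\cdot\nabla f)$. Hence
\begin{equation}\label{H1}
\|u(t)-f\|_2^2+\int_s^t\|\nabla u\|_2^2\le C(t-s)\|\nabla f\|_2^2 .
\end{equation}
Let $S'$ correspond to other admissible coefficients $(a',\sigma')$. Then $S'f-Sf$ solves the equation with those coefficients and the free term $((a'-a)\nabla u,(\sigma'-\sigma)\cdot\nabla u)$. If the two pairs agree for $x\notin E$, it follows that
\begin{equation}\label{stab}
\|S'_{s,t}f-S_{s,t}f\|_2^2\le C\int_s^t\|\one_E\nabla u\|_2^2 .
\end{equation}

\begin{lemma}\label{energy}
Let $u$ solve \eqref{eq} in $B\times[s,T]$ with $T-s\le4r^2$, and let $q\ge2$. Let $\zeta\ge0$ be Lipschitz and compactly supported in $B$, with $|\nabla\zeta|\le A_0\zeta/r+\psi$. Then
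\[
\sup_{s\le t\le T}\E\int\zeta^2|u(t)|^q\le C\,\E\int\zeta^2|u(s)|^q+C\,\E\int_s^T\!\!\int\big(\psi^2|u|^q+r^{q-2}\zeta^2|H|^q\big),
\]
where $C=C(q,A_0,\lambda,\Lambda)$. If $q=2$, the term $\E\int_s^T\!\int\zeta^2|\nabla u|^2$ may be added on the left. For the Cauchy problem, $\zeta$ may be locally Lipschitz of polynomial growth. Finally, $S_{s,t}$ preserves nonnegativity.
\end{lemma}

\begin{proof}
Let $\Phi(y)=|y|^q$ for $|y|\le j$, continued beyond $\pm j$ by its second-order Taylor polynomials. Uniformly in $j$ we have $(\Phi')^2\le C\Phi\Phi''$ and $\Phi''\le C\Phi^{1-2/q}$. Since $\Phi''$ is bounded, It\^o's formula applies to $\int\zeta^2\Phi(u)$, as in \cite{DG}. The drift is
\[
-\int(a\nabla u+F)\cdot(\zeta^2\Phi''\nabla u+2\zeta\Phi'\nabla\zeta)+\frac12\int\zeta^2\Phi''|\sigma\cdot\nabla u+g|^2 .
\]
By \eqref{par} and Young's inequality, this is at most
\[
-\frac\lambda4\int\zeta^2\Phi''|\nabla u|^2+C\int\big((|\nabla\zeta|^2+r^{-2}\zeta^2)\Phi+r^{q-2}\zeta^2|H|^q\big).
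\]
Take expectations, apply Gronwall's lemma and let $j\to\infty$. For the Cauchy problem, use $\zeta\me^{-|x|/j'}$ first and let $j'\to\infty$ at the end. For the last assertion, repeat the computation with $q=4$ and with $\Phi$ set to zero on the positive half-line.
\end{proof}

Thus $S_{s,t}$ is a contraction for $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and it is bounded for $\|\cdot\|_\gamma$. Put
\[
N_r(f)=\Big(r^{-n}\,\E\int_{\R^n}|f|^\gamma\me^{-|x|/r}\vd x\Big)^{1/\gamma}.
\]
For $0\le t-s\le r^2$ and $z$ as above, the choice $\zeta=\me^{-|x|/2r}$ gives
\begin{equation}\label{wt}
N_r(S_{s,t}f)\le CN_r(f),\qquad N_r(z(t))\le Cr\sup\|H\|_{\Lg}.
\end{equation}
Note also that $M_r(u)\le C\sup_{-r^2\le t\le0}N_r(u(t))$.

\begin{lemma}\label{holder}
There is $\kappa\in(0,1]$ such that, for $s\le t'\le t$, $y\in\R^n$ and $\F_s$-measurable $f$,
\[
\|T_yS_{s,t'}f-S_{s,t}f\|_2\le C\Big(\frac{|y|^2+t-t'}{t-s}\Big)^{\kappa/2}\|f\|_2 .
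\]
\end{lemma}

\begin{proof}
We use Widman's hole-filling trick in time. Let $u=S_{s,\cdot}f$ and $I(\tau)=\int_{t-\tau}^t\|\nabla u\|_2^2$. If $2\tau\le t-s$, choose $t_0\in(t-2\tau,t-\tau)$ with $\tau\|\nabla u(t_0)\|_2^2\le I(2\tau)-I(\tau)$. Applying \eqref{H1} from time $t_0$ gives $I(\tau)\le C(I(2\tau)-I(\tau))$. By iteration and \eqref{en},
\[
I(\tau)\le C\big(\tau/(t-s)\big)^\kappa\|f\|_2^2 .
\]
Now take $\tau=|y|^2+t-t'$. We may assume $2\tau\le t-s$, as otherwise the claim is trivial. Each of $u(t)-u(t_0)$, $u(t')-u(t_0)$ and $T_yu(t_0)-u(t_0)$ has squared norm at most $C\tau\|\nabla u(t_0)\|_2^2\le CI(2\tau)$.
\end{proof}

For a predictable field $h$ on $\R^n\times(s,t)$ put
\[
\|h\|_{(q)}=\Big(\int_{\R^n}\Big(\E\int_s^t|h|^2\Big)^{q/2}\vd x\Big)^{1/q}.
\]

\begin{lemma}\label{meyers}
There is $p>2$ with the following property. Let $p'$ be its conjugate exponent and $\mu=\frac12-\frac1p$. If $z$ solves \eqref{eq} with $z(s)=0$ and $\|H\|_{(2)}<\infty$, then
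\begin{equation}\label{mey}
\|\nabla z\|_{(q)}\le C\|H\|_{(q)}\qquad\text{for }q\in\{p,p'\}.
\end{equation}
If $H$ vanishes for $x$ outside a cube of side $\ell$, then for all $\tau>0$
\begin{equation}\label{locsource}
\|\me^{\tau\Delta}z(t)\|_2\le C(\ell^2/\tau)^{n\mu/2}\|H\|_{(2)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $b=2\Lambda^2/\lambda$, and use the equivalent norm $|H|^2=|F|^2/b+|g|^2$. Define $\mathcal RH=\sqrt b\,\nabla z_0$, where
\[
\md z_0=(b\Delta z_0+\dv F)\vd t+g^k\vd w^k_t,\qquad z_0(s)=0 .
\]
The energy identity gives $\|z_0(t)\|_2^2+\|\mathcal RH\|_{(2)}^2\le\|H\|_{(2)}^2$.

The operator $\mathcal R$ is a Fourier multiplier in $x$. Its symbol acts between Hilbert spaces of square integrable predictable processes. Up to constants, it is convolution in time with $\xi\otimes\xi\,\me^{-b|\xi|^2\tau}$ on $F$, and stochastic convolution with $\xi\,\me^{-b|\xi|^2\tau}$ on $g$. The $\xi$-derivatives of order $j$ of these kernels are bounded by $C_j|\xi|^{-j}$ in $L^1_\tau$ and in $L^2_\tau$ respectively. By Young's inequality and the It\^o isometry, the same bounds hold in operator norm. These are the hypotheses of Mikhlin's theorem for Hilbert spaces \cite[Theorem 6.1.6]{BL}. Hence $\mathcal R$ is bounded for every $\|\cdot\|_{(q)}$ with $1<q<\infty$, uniformly in $s$ and $t$. By interpolation its norm is at most $1+o(1)$ as $q\to2$.

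The field $h=\sqrt b\,\nabla z$ satisfies $h=\mathcal R(\mathcal Ah+H)$, where $\mathcal A\xi=b^{-1/2}((a-b)\xi,\sigma\cdot\xi)$. By \eqref{par},
\[
|\mathcal A\xi|^2\le\Big(1-\frac\lambda b+\frac{\Lambda^2}{b^2}\Big)|\xi|^2=\Big(1-\frac\lambda{2b}\Big)|\xi|^2 .
\]
For $p$ close to $2$, the Neumann series for $h$ therefore converges in the norms with exponents $2$, $p$ and $p'$. This proves \eqref{mey}.

Finally, $\me^{\tau\Delta}z$ solves the equation for $z_0$ with free term $\me^{\tau\Delta}(\mathcal Ah+H)$. Hence
\[
\|\me^{\tau\Delta}z(t)\|_2\le\|\me^{\tau\Delta}(\mathcal Ah+H)\|_{(2)}\le C\tau^{-n\mu/2}\|H\|_{(p')}\le C\tau^{-n\mu/2}\ell^{n\mu}\|H\|_{(2)}.\qedhere
\]
\end{proof}

\section{Averaging over the medium}\label{s3}

The following property takes the place of continuity of the coefficients. For a probability measure $K$ on $\R^n$, write $\hat K(\xi)=\int\me^{\mi\xi\cdot y}K(\md y)$.

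\begin{definition}\label{flat}
Let $r,\delta>0$ and $s=-r^2$. The coefficients are \emph{$\delta$-flat at scale $r$} if, for each $t\in[-r^2/4,0]$, there is an $\F_t$-measurable random probability measure $K$ such that, with $\Sb f(x)=\int f(x+y)K(\md y)$:
\begin{itemize}
\item[(F1)] $\E[\int|y|^qK(\md y)\mid\F_s]\le C_qr^q$ for all $q>0$;
\item[(F2)] $\E[|\hat K(\xi)|^2\mid\F_s]\le\me^{-\lambda r^2|\xi|^2/2}+\delta(1+r|\xi|)^4$ for all $\xi$;
\item[(F3)] $\|(S_{s,t}-\Sb)f\|_2\le\delta(\|f\|_2+r\|\nabla f\|_2)$ for all $\F_s$-measurable $f$ in $L^2(\Omega;H^1(\R^n))$ that vanish outside $B_{r/\delta}$.
\end{itemize}
The $C_q$ are fixed, sufficiently large constants depending only on $q,n,\lambda,\Lambda$.
\end{definition}

Flatness is invariant under parabolic scaling and persists when $\delta$ increases. A number is called \emph{dyadic} if it is an integer power of $2$.

\begin{lemma}\label{isflat}
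Assume {\rm(P)} or {\rm(R)} and let $\nu\in(0,n)$. There are $\beta_1,C_1>0$ and a radius $r_*\ge1$, with $r_*=1$ in case {\rm(P)} and \eqref{tail} in case {\rm(R)}, such that the coefficients are $r^{-\beta_1}$-flat at every dyadic scale $r\ge C_1r_*$.
\end{lemma}

\begin{proof}
In case (P) we let $\bE$ be the identity. In Claims \ref{c1}--\ref{c4} we write $S=S_{s,t}$ and $r=\sqrt{t-s}$, and the data $f$ are $\F_s$-measurable and do not depend on the medium.

In case (R), the Neumann series of Lemma \ref{meyers} shows that, for nonrandom $f$, $Sf$ is a measurable function of the medium and of the increments of $w$ on $[s,t]$. In particular it is independent of $\F_s$. Consequently an $L^2$ estimate for nonrandom data extends to $\F_s$-measurable simple data, and then by density to all $\F_s$-measurable data. We call this \emph{conditioning}.

\begin{claim}\label{c1}
There is $\beta_0\in(0,\kappa/2]$ such that $\bE\|Sf-\bE Sf\|_2^2\le Cr^{-2\beta_0}\|f\|_2^2$ for $r\ge1$.
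\end{claim}

\begin{proof}
Only case (R) needs proof, and by conditioning we may take $f$ nonrandom with $\|f\|_2=1$. Put $U=\me^{r\Delta}Sf$. Lemma \ref{holder} gives $\|U-Sf\|_2\le Cr^{-\kappa/2}$.

Let $\ell=\lceil r^{1/4}\rceil+1$. For $j=0,\dots,\ell-1$ define the corridors
\[
E_j=\{x:\ x_i\in[j,j+1)+\ell\Z\text{ for some }i\}.
\]
Replace the coefficients on $E_j$ by the admissible pair $(\Lambda I,0)$. Let $u_j$ be the resulting solution and $U_j=\me^{r\Delta}u_j(t)$. Every point lies in at most $n$ of the sets $E_j$, so \eqref{stab} and \eqref{en} give $\sum_j\|U-U_j\|_2^2\le C$. Hence $\bE\|U-U_j\|_2^2\le C/\ell$ for some $j$, which we fix.

The complement of $E_j$ consists of cubes $\square$ at mutual distance at least $1$. So $U_j$ is a function of independent variables, namely the restrictions of the medium to these cubes. Resampling the variable of one cube changes $u_j$ by a solution whose free term is bounded by $C\one_\square|\nabla u_j|$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM}, applied to each coordinate in an orthonormal basis, and \eqref{locsource} yield
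\[
\bE\|U_j-\bE U_j\|_2^2\le C(\ell^2/r)^{n\mu}\sum_\square\bE\|\one_\square\nabla u_j\|_{(2)}^2\le Cr^{-n\mu/2}.
\]
The claim follows with $\beta_0=\min\{\kappa/2,\,1/8,\,n\mu/4\}$.
\end{proof}

\begin{claim}\label{c2}
Assume {\rm(R)}. Let $d_0=2n+(n+2)/\mu$, $0<\theta\le\min\{\beta_0,1/d_0\}$ and $r\ge1$. Let $f$ be nonrandom, Lipschitz and supported in $B_{r^{1+\theta}}$, with $\|f\|_2\le1$ and $|\nabla f|\le r^{\theta-1-n/2}$. Then
\[
\bP\big(\|Sf-\bE Sf\|_2>Cr^{-\theta}\big)\le2\exp\big(-c\,r^{n-(n+2)d_0\theta}\big).
\]
\end{claim}

\begin{proof}
Let $\ell=\lceil r^{d_0\theta}\rceil+1$. Take a cube $\mathcal C\supset B_{2r^{1+2\theta}}$ of side at most $Cr^{1+2\theta}$, made of $J$ cubes of side $\ell$. Then $J\ge c\,r^{n-nd_0\theta}$.

Let $u$ be the solution with initial value $f$ for any admissible coefficients. Apply Lemma \ref{energy} with $q=2$ and a function $\zeta$ that vanishes on $B_{r^{1+2\theta}}$ and equals $1$ outside $B_{2r^{1+2\theta}}$. This gives $\|\one_{\R^n\setminus\mathcal C}\nabla u\|_{(2)}\le Cr^{-2\theta}$. Applying \eqref{mey} to $u-f$ gives
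\[
\|\nabla u\|_{(p)}\le Cr\|\nabla f\|_{L^p}\le Cr^{(n+1)\theta-n\mu}.
\]
Suppose $E\subset\mathcal C$ has volume at most $Cr^{-d_0\theta}|\mathcal C|$. Then H\"older's inequality and the choice of $d_0$ give
\[
\|\one_E\nabla u\|_{(2)}\le|E|^\mu\|\nabla u\|_{(p)}\le Cr^{-\theta}.
\]
By \eqref{stab}, changing the coefficients on such a set $E$ and outside $\mathcal C$ moves $u(t)$ by at most $Cr^{-\theta}$.

Shrink each of the $J$ cubes concentrically to side $\ell-1$. Let $Y=(Y_1,\dots,Y_J)$ be the restrictions of the medium to the shrunken cubes; these are independent. Let $S^Y$ correspond to the coefficients $Y$ on these cubes and $(\Lambda I,0)$ elsewhere. By the previous paragraph,
\[
\|S^Yf-Sf\|_2\le Cr^{-\theta},\qquad\|S^Yf-S^{Y'}f\|_2\le Cr^{-\theta},
\]
the latter whenever $Y$ and $Y'$ differ in at most $y=Jr^{-d_0\theta}$ entries.

By Claim \ref{c1} and Chebyshev's inequality, the set
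\[
\mathcal G=\{Y:\|S^Yf-\bE Sf\|_2\le C'r^{-\theta}\}
\]
has probability at least $1/2$ if $C'$ is large. For a product measure, the probability of being at Hamming distance at least $y$ from $\mathcal G$ is at most $\me^{-y^2/J}/\bP(\mathcal G)$; see \cite[Proposition 2.1.1]{Ta}. Since $y^2/J\ge c\,r^{n-(n+2)d_0\theta}$, the claim follows.
\end{proof}

Now define the averaged operator
\begin{equation}\label{Sbar}
\Sb_{s,t}f=\int_{[0,1)^n}T_{-y}\,\bE S_{s,t}T_yf\vd y ,
\end{equation}
abbreviated to $\Sb$. Since $\bE S$ commutes with integer translations, $\Sb$ commutes with all translations. Lemma \ref{holder} and the bound $\|T_yf-f\|_2\le|y|\|\nabla f\|_2$ give
\begin{equation}\label{shift}
\|(\Sb-\bE S)f\|_2\le C(r^{-\kappa}\|f\|_2+\|\nabla f\|_2).
\end{equation}
Together with Claim \ref{c1}, this yields
\begin{equation}\label{ann}
\big(\bE\|(S-\Sb)f\|_2^2\big)^{1/2}\le C(r^{-\beta_0}\|f\|_2+\|\nabla f\|_2)\qquad(r\ge1).
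\end{equation}

\begin{claim}\label{c3}
There is an $\F_t$-measurable random probability measure $K=K_{s,t}$ with $\Sb f(x)=\int f(x+y)K(\md y)$. If $r\ge1$, it satisfies $\E[\int|y|^qK(\md y)\mid\F_s]\le C_qr^q$ for all $q>0$.
\end{claim}

\begin{proof}
The operator $\Sb$ is positive, contracts $\|\cdot\|_\infty$ and commutes with translations. So for nonrandom $f\in C_c(\R^n)$, the field $\Sb f$ has a version that is continuous in $x$. The map $f\mapsto\Sb f(0)$ is a positive linear contraction into $L^\infty(\Omega,\F_t)$. The Riesz representation theorem, applied on a countable dense set of functions, gives a random measure $K$ of mass at most one that represents it.

The formula for $\Sb f$ extends to $\F_s$-measurable data in $L^2$ by density. It extends to data of polynomial growth by monotone approximation. Since $\Sb1=1$, the mass of $K$ is one.

For $|x|\le r$ we have $\int|y|^qK(\md y)\le C\Sb(|\cdot|^q)(x)+Cr^q$. The first bound in \eqref{wt} passes to $\Sb$ when $r\ge1$. Applying it with $\gamma=2$ to the data $\one_G|x|^q$, for $G\in\F_s$, gives the moment estimate.
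\end{proof}

\begin{claim}\label{c4}
$\E[|\hat K(\xi)|^2\mid\F_s]\le\me^{-\lambda r^2|\xi|^2}+Cr^2|\xi|^2(r^{-2\beta_0}+|\xi|^2)$.
\end{claim}

\begin{proof}
Let $f=\one_G\varphi$, where $G\in\F_s$ and $\varphi$ is a nonrandom complex function whose Fourier transform is supported in $\{k_0\le|\xi|\le k_1\}$. Set
\[
e(\tau)=\int_{[0,1)^n}\bE\|S_{s,\tau}T_yf\|_2^2\vd y,\qquad V(\tau)=e(\tau)-\|\Sb_{s,\tau}f\|_2^2 .
\]
Then $V$ is the variance of $T_{-y}S_{s,\tau}T_yf$ with respect to $y$ and the medium. By \eqref{ann} for $\tau-s\ge1$, and trivially otherwise,
\[
V(\tau)\le C\big((\tau-s)^{-\beta_0}+k_1^2\big)\|f\|_2^2 .
\]
By \eqref{en}, Jensen's inequality and Plancherel's theorem,
\[
e'\le-\lambda\|\nabla\Sb_{s,\tau}f\|_2^2\le-\lambda k_0^2(e-V).
\]
Integrating, we obtain
\[
\|\Sb f\|_2^2\le e(t)\le\big(\me^{-\lambda k_0^2r^2}+Ck_0^2r^2(r^{-2\beta_0}+k_1^2)\big)\|f\|_2^2 .
\]
Since $\Sb$ is the Fourier multiplier $\hat K$, the claim follows when the Fourier support of $\varphi$ shrinks to a point.
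\end{proof}

We now verify flatness. Fix $\theta$ as in Claim \ref{c2} with $n-(n+2)d_0\theta>\nu$, and put $\beta_1=\theta/(n+2)$. From here on $r$ is a large dyadic number, $\delta=r^{-\beta_1}$, $s=-r^2$ and $t\in[-r^2/4,0]$. Take $K=K_{s,t}$. Claims \ref{c3} and \ref{c4} give (F1) and (F2). In view of \eqref{shift}, (F3) follows from
\begin{equation}\label{goal}
\|(S-\bE S)f\|_2\le\tfrac\delta2(\|f\|_2+r\|\nabla f\|_2)\qquad\text{for $f$ vanishing outside }B_{r/\delta}.
\end{equation}
This is trivial in case (P). In case (R), conditioning reduces it to nonrandom $f$.

Consider the normalised Dirichlet eigenfunctions $\varphi_i$ of the cube $(-r/\delta,r/\delta)^n$ with eigenvalue at most $(4/\delta r)^2$, extended by zero. There are at most $C\delta^{-2n}$ of them. For large $r$ they satisfy the hypotheses of Claim \ref{c2}. Let $\mathcal E_r$ be the event that $\|(S-\bE S)\varphi_i\|_2\le Cr^{-\theta}$ for all $i$ and all $t$ in a grid of mesh $r$ in $[-r^2/4,0]$. On $\mathcal E_r$, Lemma \ref{holder} extends this bound to all $t\in[-r^2/4,0]$, with a larger constant, because $\theta\le\kappa/2$.

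The component of $f$ orthogonal to the $\varphi_i$ has norm at most $\delta r\|\nabla f\|_2/4$. So on $\mathcal E_r$,
\[
\|(S-\bE S)f\|_2\le C\delta^{-n}r^{-\theta}\|f\|_2+\tfrac12\delta r\|\nabla f\|_2=C\delta^2\|f\|_2+\tfrac12\delta r\|\nabla f\|_2 .
\]
This gives \eqref{goal} for $r\ge C_1$. Let $r_*\ge1$ be the least dyadic number such that $\mathcal E_r$ holds for all dyadic $r\ge C_1r_*$. Claim \ref{c2} and a union bound give \eqref{tail}.
\end{proof}

\section{Schauder estimates}\label{s4}

We now derive regularity from flatness alone. Fix $m\ge1$, $\gamma\ge2$ and $\alpha\in(0,1)$. For a polynomial $P$ put
\[
|P|_r=\sum_{j=1}^mr^j\|\nabla^jP(0)\|_{\Lg}.
\]

\begin{lemma}\label{poly}
Let the coefficients be $\delta$-flat at scale $r$, with $\delta\le1/4$. Let $P\in\Pol_m(-r^2)$ and $t\in[-r^2/4,0]$. Then $\Sb P\in\Pol_m(t)$, and
\[
N_r(S_{-r^2,t}P-\Sb P)\le C\delta^{\beta_2}|P|_r,\qquad\beta_2=\frac1{\gamma(n+m+1)}.
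\]
If $P$ is affine, then $\nabla\Sb P=\nabla P$.
\end{lemma}

\begin{proof}
The assertions about $\Sb P$ follow from the definition of $\Sb$ and (F1). For the estimate, we may assume $r=1$ and $P(0)=0$. Let $\rho=\delta^{-\beta_2}$, and let $\chi$ be a cut-off function equal to $1$ on $B_\rho$ and supported in $B_{2\rho}\subset B_{1/\delta}$.

Consider the linear map that sends the coefficients of $P$ to $(S-\Sb)(\chi P)$. By (F3), its norm between $L^2$ spaces is at most $C\delta\rho^{m+n/2}$. By the maximum principle, its norm between $L^\infty$ spaces is at most $C\rho^m$. The Riesz--Thorin theorem gives
\[
\|(S-\Sb)(\chi P)\|_\gamma\le C\delta^{2/\gamma}\rho^{m+n/2}|P|_1\le C\rho^{-1}|P|_1 .
\]
The remainder $(1-\chi)P$ is bounded by $C\rho^{-1}|x|^{m+1}\sum_j|\nabla^jP(0)|$. By \eqref{wt} and (F1), its images under $S$ and under $\Sb$ both have $N_1$-norm at most $C\rho^{-1}|P|_1$.
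\end{proof}

\begin{lemma}\label{improve}
There are dyadic numbers $L\ge8$ and $\vartheta\le1/8$, and $\delta_0>0$, with the following property. Let the coefficients be $\delta_0$-flat at scale $r/L$, and let $u$ be a solution in $Q_r$ with $H=0$. Then for each $d\in\{1,m\}$ there is $P\in\Pol_d(-\vartheta^2r^2)$ with
\[
M_{\vartheta r}\big(u-S_{-\vartheta^2r^2,\cdot}P\big)\le\tfrac12\vartheta^{d+\alpha}M_r(u),\qquad|P|_r\le CM_r(u).
\]
\end{lemma}

\begin{proof}
By scaling we may assume $r=L$ and $M_L(u)=1$. Suppose the coefficients are $\delta$-flat at scale $1$. Let $\theta,\ep\in(0,1/2]$, let $\delta\le\ep/2$, and put $t=-\theta^2$. Until the last step, $C$ does not depend on $L,\theta,\ep,\delta$. Define
\[
f=\one_{B_L}u(-4),\qquad U=S_{-4,\cdot}f,\qquad\varphi=U(-1),\qquad G=\me^{\ep^2\Delta},\qquad V=\Sb G\varphi ,
\]
where $\Sb$ is the operator of Definition \ref{flat} for the times $-1$ and $t$. Note that $\|f\|_\gamma\le CL^{n/\gamma}$.

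\begin{claim}\label{c5}
$M_1(u-U)\le CL^{n/\gamma}\me^{-L/(2\gamma)}$.
\end{claim}

\begin{proof}
The difference is a solution in $B_L\times[-4,0]$ that vanishes at time $-4$. It satisfies $\E\int_{B_L}|u-U|^\gamma\le CL^n$ at all times. Apply Lemma \ref{energy} with $\zeta=\me^{-|x|/2}\zeta_0$, where $\zeta_0$ is a cut-off function in $B_L$ equal to $1$ on $B_{L/2}$. One can take $\psi=C\me^{-L/4}\one_{B_L}$.
\end{proof}

\begin{claim}\label{c6}
$\|U(t)-V\|_\gamma\le CL^{n/\gamma}(L\ep^\kappa+\delta/\ep)^{2/\gamma}$.
\end{claim}

\begin{proof}
We regard $U(t)-V$ as a linear function of arbitrary $\F_{-4}$-measurable data $f$ supported in $B_L$. Its $L^\infty$ norm is at most $2\|f\|_\infty$. By the Riesz--Thorin theorem, it suffices to bound its $L^2$ norm by $C(L\ep^\kappa+\delta/\ep)\|f\|_2$.

Let $\chi$ be a cut-off function equal to $1$ on $B_{1/\ep}$ and supported in $B_{2/\ep}$, and put $\varphi'=\chi G\varphi$. Lemma \ref{holder} gives $\|\varphi-G\varphi\|_2\le C\ep^\kappa\|f\|_2$. Lemma \ref{energy} with $\zeta=1+|x|$ gives $\|(1-\chi)\varphi\|_2\le CL\ep\|f\|_2$. Hence both $\varphi$ and $G\varphi$ lie within $CL\ep^\kappa\|f\|_2$ of $\varphi'$. Also $\|\varphi'\|_2+\|\nabla\varphi'\|_2\le C\ep^{-1}\|f\|_2$. Now apply (F3) to the middle term of
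\[
U(t)-V=S_{-1,t}(\varphi-\varphi')+(S_{-1,t}-\Sb)\varphi'+\Sb(\varphi'-G\varphi).\qedhere
\]
\end{proof}

\begin{claim}\label{c7}
If $\delta^{2/\gamma}\le\ep^{n+2m+6}$, then $\big\|\sup_x|\nabla^jV|\big\|_{\Lg}\le CL^{2n}$ for $0\le j\le m+1$.
\end{claim}

\begin{proof}
By Fourier inversion and the Cauchy--Schwarz inequality, $\sup_x|\nabla^jV|\le C\|\varphi\|_{L^2(\R^n)}W^{1/2}$, where
\[
W=\int(1+|\xi|)^{2m+2}|\hat K(\xi)|^2\me^{-2\ep^2|\xi|^2}\vd\xi .
\]
Since $|\hat K|\le1$, Minkowski's inequality and (F2) give
\begin{align*}
\E[W^{\gamma/2}\mid\F_{-1}]^{2/\gamma}
&\le\int(1+|\xi|)^{2m+2}\big(\me^{-\lambda|\xi|^2/2}+\delta(1+|\xi|)^4\big)^{2/\gamma}\me^{-2\ep^2|\xi|^2}\vd\xi\\
&\le C+C\delta^{2/\gamma}\ep^{-n-2m-6}\le C .
\end{align*}
The factor $\|\varphi\|_{L^2(\R^n)}$ is $\F_{-1}$-measurable. H\"older's inequality and Lemma \ref{energy} with $\zeta^2=(1+|x|)^{n\gamma}$ give
\[
\E\|\varphi\|_{L^2(\R^n)}^\gamma\le C\,\E\int(1+|x|)^{n\gamma}|\varphi|^\gamma\le CL^{n\gamma+n}.
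\]
Conditioning on $\F_{-1}$ finishes the proof.
\end{proof}

Let $P\in\Pol_d(t)$ be the Taylor polynomial of $V$ at the origin. By Claim \ref{c7}, $N_\theta(V-P)\le CL^{2n}\theta^{d+1}$. By \eqref{wt}, $M_\theta(U-S_{t,\cdot}P)\le CN_\theta(U(t)-P)$. Combining these with Claims \ref{c5} and \ref{c6}, we get
\[
M_\theta(u-S_{t,\cdot}P)\le CL^{2n}\theta^{d+1}+C\Big(\frac L\theta\Big)^{n/\gamma}\Big(\me^{-L/(2\gamma)}+(L\ep^\kappa+\delta/\ep)^{2/\gamma}\Big).
\]
Fix an integer $j_0$ with $j_0(1-\alpha)\ge2n+m+2$, and put $\theta=L^{-j_0}$ and $\vartheta=\theta/L$. The first term is then at most $CL^{-1}\vartheta^{d+\alpha}$. Choose $L$ dyadic and so large that this term and the exponential term are each at most $\vartheta^{d+\alpha}/6$. Then choose $\ep$, and finally $\delta=\delta_0$, so small that the remaining term is at most $\vartheta^{d+\alpha}/6$ and Claim \ref{c7} applies. The bound on $|P|_L$ also follows from Claim \ref{c7}.
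\end{proof}

The next lemma is a Schauder estimate under a Dini condition on the flatness.

\begin{lemma}\label{dini}
After decreasing $\delta_0$ if necessary, the following holds. Let $u$ solve \eqref{eq} in $Q_R$, with $H=0$ if $m\ge2$, and put $r_j=\vartheta^jR$. Suppose that for $0\le j\le J$ the coefficients are $\delta^{(j)}$-flat at the scales $r_j$ and $r_j/L$, where $\delta^{(j)}\le\delta_0$. Put $\eta_j=(\delta^{(j)})^{\beta_2}$, and assume $\sum_j\eta_j\le\Theta$. Then \eqref{lip} holds for $r=r_J$. For $t\in[-r_J^2/4,0]$, so does \eqref{sch}, with $r^{-\beta}$ replaced by $\max_j\eta_j$. The constants depend on $\Theta$ but not on $J$.
\end{lemma}

\begin{proof}
Subtract $\int_{-R^2}^tg^k(0,\tau)\vd w^k_\tau$ from $u$, and subtract $H(0,t)$ from $H$. By the Burkholder--Davis--Gundy inequality, the increments of this integral over times $r^2$ have $\Lg$ norm at most $Cr|H|_0$. So it is enough to treat the case $H(0,t)=0$.

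Let $d\in\{1,m\}$ and $t_j=-r_j^2$. We construct $P_j\in\Pol_d(t_j)$, starting from $P_0=0$, and we put
\[
D_j=r_j^{-1}M_{r_j}(u-S_{t_j,\cdot}P_j),\qquad p_j=r_j^{-1}|P_j|_{r_j},\qquad h_j=r_j^\alpha[H]_\alpha\le\vartheta^{j\alpha}\N .
\]
Let $z_j$ solve the Cauchy problem with $z_j(t_j)=0$ and free term $\one_{B_{r_j}}H$. By \eqref{wt}, $M_{r_j}(z_j)\le Cr_jh_j$. The function $u_j=u-S_{t_j,\cdot}P_j-z_j$ solves the homogeneous equation in $Q_{r_j}$. Let $P'$ be the polynomial that Lemma \ref{improve} assigns to it. Let $\Sb$ be the operator of Definition \ref{flat} for the times $t_j$ and $t_{j+1}$, and set $P_{j+1}=P'+\Sb P_j$. Then
\[
u-S_{t_{j+1},\cdot}P_{j+1}=\big(u_j-S_{t_{j+1},\cdot}P'\big)+z_j+S_{t_{j+1},\cdot}\big(S_{t_j,t_{j+1}}P_j-\Sb P_j\big).
\]
Lemmas \ref{poly} and \ref{improve}, \eqref{wt} and the inequality $N_{r_{j+1}}\le\vartheta^{-n/\gamma}N_{r_j}$ give
\begin{equation}\label{rec}
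D_{j+1}\le\tfrac12\vartheta^{d-1+\alpha}D_j+C(h_j+\eta_jp_j).
\end{equation}

\emph{The case $d=1$.} Here $p_j=\|\nabla P_j\|_{\Lg}$ and $\nabla P_{j+1}=\nabla P_j+\nabla P'$. Hence $p_{j+1}\le p_j+C(D_j+h_j)$. Take the same constant $C$ here and in \eqref{rec}. Then $q_j=p_j+2CD_j$ satisfies
\[
q_{j+1}\le(1+2C^2\eta_j)q_j+C'h_j .
\]
It follows that $p_j+D_j\le C\N$ for all $j\le J$. By \eqref{wt},
\begin{equation}\label{lipj}
M_{r_j}(u-P_j(0))\le r_jD_j+Cr_jp_j\le Cr_j\N ,
\end{equation}
which is \eqref{lip}. Iterating \eqref{rec} now gives, for $d=1$,
\begin{equation}\label{DJ}
D_J\le C\big(\vartheta^{J(d-1+\alpha)}+\max_j\eta_j\big)\N,\qquad p_J\le C\N .
\end{equation}

\emph{The case $d=m\ge2$.} Now $h_j=0$. At time $t_j$, the polynomial $P_j$ is within $r_jD_j$ of $u$ in the averaged $L^\gamma$ norm on $\Omega\times B_{r_j}$. By \eqref{lipj}, $u$ is within $Cr_j\N$ of a random constant in the same norm. Equivalence of norms on polynomials gives $p_j\le C(D_j+\N)$. If $\delta_0$ is small, \eqref{rec} becomes
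\[
D_{j+1}\le\tfrac34\vartheta^{d-1+\alpha}D_j+C\eta_j\N ,
\]
and \eqref{DJ} follows again.

Finally let $t\in[-r_J^2/4,0]$, and let $\Sb$ correspond to the times $t_J$ and $t$. By Lemma \ref{poly}, the polynomial $\Sb P_J\in\Pol_m(t)$ approximates $u(t)$ on $B_{r_J}$ with error at most $Cr_J(D_J+\eta_Jp_J)$. With \eqref{DJ}, this is \eqref{sch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r_*$ from Lemma \ref{isflat}. Choose $C_2\ge LC_1$ so large that $(C_2/L)^{-\beta_1}\le\delta_0$. Let $R_0\in(R/2,R]$ be dyadic, and put $r_j=\vartheta^jR_0$.

If $R_0<\max\{2r,C_2r_*\}$, then $R\le Cr$, and both estimates hold with $c=P=0$. Otherwise let $J$ be the largest index with $r_J\ge\max\{2r,C_2r_*\}$. Then $2r\le r_J\le Cr$. By Lemma \ref{isflat}, Lemma \ref{dini} applies in $Q_{R_0}$ with $\delta^{(j)}=(r_j/L)^{-\beta_1}$. The corresponding $\eta_j$ form a geometric sequence, so $\Theta\le C$ and $\max_j\eta_j\le Cr^{-\beta_1\beta_2}$. Restricting from radius $r_J$ to radius $r$ costs only a constant.
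\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Rescale so that the period is $1$. We first show that the coefficients are $r^{\alpha/4}$-flat at all scales $r\le r_0$, where $r_0$ depends only on $n,\lambda,\Lambda,\alpha$ and the H\"older seminorms.

Freeze the coefficients at $x=0$. The solution operator $\Sb$ of the frozen equation corresponds to the Gaussian measure $K$ with mean $\int_s^t\sigma^k(0,\tau)\vd w^k_\tau$ and covariance $\int_s^t(a+a^\top-\sigma^k\otimes\sigma^k)(0,\tau)\vd\tau$. So (F1) and (F2) hold. Let $f$ vanish outside $B_{r/\delta}$. Jensen's inequality and (F1) give $\||x|^\alpha\nabla\Sb f\|_2\le C(r/\delta)^\alpha\|\nabla f\|_2$ at all intermediate times. The difference $Sf-\Sb f$ has free term bounded by $C|x|^\alpha|\nabla\Sb f|$, so \eqref{en} yields
\[
\|(S-\Sb)f\|_2\le Cr(r/\delta)^\alpha\|\nabla f\|_2 .
\]
This is (F3) with $\delta=r^{\alpha/4}$ when $r$ is small.

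The hypotheses are invariant under a change of origin. So at every point of the rescaled cylinder $Q_{1/(2\ep)}$, Theorem \ref{main} gives \eqref{lip} for $1\le r\le1/(2\ep)$. Next apply Lemma \ref{dini} with $m=1$, starting from a small fixed radius. We apply it to $u-c$, where $c$ comes from \eqref{lip} at radius $1$, or to $u$ itself if $\ep>1/2$. The $\eta_j$ are again geometric, so \eqref{lip} extends to all smaller radii.

In the original variables, \eqref{lip} thus holds at every point of $Q_{1/2}$ and for every $r\le1/2$. At each point the constants $c$ attached to the radii $2^{-j}$ converge in $\Lg$, with increments at most $C2^{-j}\N$. As in Campanato's theorem, their limit is a Lipschitz version of $u$.
\end{proof}

\section{Homogenisation}\label{s5}

\begin{proof}[Proof of Theorem \ref{hom}]
We first work with the unscaled equation. Fix $\tau\ge1$, and let $S_j,\Sb_j,K_j$ refer to the time interval $[(j-1)\tau,j\tau]$. The measures $K_j$ are functions of the increments of $w$ on these intervals, and they are independent and identically distributed. Write
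\[
S_{0,J\tau}-\Sb_J\cdots\Sb_1=\sum_{j=1}^JS_{j\tau,J\tau}(S_j-\Sb_j)\Sb_{j-1}\cdots\Sb_1 .
\]
The $\Sb_j$ are contractions that commute with $\nabla$ and do not depend on the medium. Hence \eqref{ann} gives
\begin{equation}\label{prod}
\big(\bE\|S_{0,J\tau}f-\Sb_J\cdots\Sb_1f\|_2^2\big)^{1/2}\le CJ\big(\tau^{-\beta_0/2}\|f\|_2+\|\nabla f\|_2\big).
\end{equation}
By \eqref{ann} again, we may replace $S_{0,J\tau}$ by $\Sb_{0,J\tau}$ here. Concentrating the Fourier transform of $f$ at a point, we find
\begin{equation}\label{mult}
\Big\|\hat K_{0,J\tau}(\xi)-\prod_{j=1}^J\hat K_j(\xi)\Big\|_{L^2(\Omega)}\le CJ(\tau^{-\beta_0/2}+|\xi|).
\end{equation}
Let $X(\tau)=\int y\,K_{0,\tau}(\md y)$ and $Y(\tau)=\int y\otimes y\,K_{0,\tau}(\md y)$. Let $X_j$ and $Y_j$ be the corresponding moments of $K_j$.

\begin{claim}\label{c8}
We have $\E X(\tau)=0$. As $\tau\to\infty$ along dyadic numbers,
\[
\frac{\E Y(\tau)}{2\tau}\to\bar a,\qquad\frac{\E[X(\tau)\otimes X(\tau)]}\tau\to\Sigma,\qquad\frac{\E[X(\tau)(w^k_\tau-w^k_0)]}\tau\to\bar\sigma^k,
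\]
with errors at most $C\tau^{-\beta_0/8}$. The last limit is taken in $\ell^2$ with respect to $k$.
\end{claim}

\begin{proof}
Take expectations in \eqref{eq} and use \eqref{H1} and \eqref{Sbar}. For nonrandom $f$, this shows that $\E\Sb_{0,\tau}f-f$ is the divergence of a field of $L^2$ norm at most $C\tau\|\nabla f\|_2$. Hence $|\E\hat K_{0,\tau}(\xi)-1|\le C\tau|\xi|^2$, which forces $\E X(\tau)=0$.

Now use \eqref{mult} with $J=2$ and $|\xi|=\rho\tau^{-1/2}$, where $\rho=\tau^{-\beta_0/8}$. Its right side is at most $C\rho^4$. Expand $\hat K_{0,2\tau}$ and $\hat K_1\hat K_2$ to second order. By Claim \ref{c3}, the remainders are $O(\rho^3)$ in $L^2(\Omega)$. Separating imaginary and real parts gives
\begin{gather*}
\|X(2\tau)-X_1-X_2\|_{L^2(\Omega)}\le C\rho\sqrt\tau,\\
\|Y(2\tau)-Y_1-Y_2-X_1\otimes X_2-X_2\otimes X_1\|_{L^2(\Omega)}\le C\rho\tau .
\end{gather*}
The variables $X_1$ and $X_2$ are independent and centred. So each of the three quotients changes by at most $C\rho$ when $\tau$ is doubled; for the third we use Bessel's inequality. Summing over dyadic $\tau$ proves the claim.
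\end{proof}

Put $A=\bar a-\frac12\Sigma$ and $\Gamma=\Sigma-\bar\sigma^k\otimes\bar\sigma^k$. Then $A\ge0$, because $Y_j-X_j\otimes X_j$ is a covariance matrix, and $\Gamma\ge0$ by Bessel's inequality.

\emph{Proof of} (1). We may assume that $\ep$ is small. The function $u^\ep(\ep x,\ep^2t)$ solves the unscaled equation driven by $\ep^{-1}w_{\ep^2t}$, and we define $K_j$ and $X_j$ with this noise. Choose a dyadic $\tau$ such that $h=\ep^2\tau$ lies in $(\frac12\ep^{\beta_0/4},\ep^{\beta_0/4}]$. Then $\tau\ge1/\ep$. For $t\le1$ set
\[
J=\lfloor t/h\rfloor,\qquad X^\ep_t=\ep(X_1+\dots+X_J).
\]
By \eqref{prod}, $u^\ep(Jh)$ differs in mean square by at most $C\ep^{\beta_0/4}\|f\|_{H^1}$ from the image of $f$ under the Fourier multiplier
\[
\prod_{j\le J}\hat K_j(\ep\xi)=\me^{\mi\xi\cdot X^\ep_t}\prod_{j\le J}Z_j,\qquad Z_j=\me^{-\mi\ep\xi\cdot X_j}\hat K_j(\ep\xi).
\]
The $Z_j$ are independent and identically distributed, with $|Z_j|\le1$. Each is the characteristic function of a centred measure. By Taylor's formula and Claims \ref{c3} and \ref{c8},
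\[
\operatorname{Var}Z_1\le Ch^2|\xi|^4,\qquad
|\E Z_1-\me^{-hA\xi\cdot\xi}|\le Ch(1+|\xi|)^4(h^{1/2}+\tau^{-\beta_0/8}).
\]
We have $\operatorname{Var}\prod_jZ_j=(\E|Z_1|^2)^J-|\E Z_1|^{2J}\le J\operatorname{Var}Z_1$ and $Jh\le1$. Therefore
\begin{equation}\label{gauss}
\Big\|\prod_{j\le J}Z_j-\me^{-JhA\xi\cdot\xi}\Big\|_{L^2(\Omega)}\le\min\big\{2,\,C(1+|\xi|)^4\ep^{\beta_0/8}\big\}\le C(1+|\xi|)\ep^{\beta_0/32}.
\end{equation}
Plancherel's theorem gives (1) at time $Jh$. From $Jh$ to $t$ we use the contraction property of $S$ and apply \eqref{H1} to the datum $v(\cdot+X^\ep_t,Jh)$. Together with the change in $v$, this adds an error of at most $C\sqrt h\,\|\nabla f\|_2$.

To bound $A$ from below, take $t=1$ and let $\ep\to0$. By \eqref{mult} and \eqref{gauss}, $\E|\hat K_{0,J\tau}(\ep\xi)|^2\to\me^{-2A\xi\cdot\xi}$. By Claim \ref{c4}, this limit is at most $\me^{-\lambda|\xi|^2}$. Hence $A\ge\frac\lambda2I$.

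\emph{Proof of} (2). Pair $\ep X_j$ with the increments of finitely many $w^k$ over $[(j-1)h,jh]$. These vectors are independent, identically distributed and centred. Their fourth moments are at most $Ch^2$. By Claim \ref{c8}, their covariances divided by $h$ converge to those of $(X,w)$ over unit time. Lyapunov's central limit theorem gives the convergence of $(X^\ep,w)$. The convergence of $(u^\ep(t),w)$ follows from (1) and the continuity of translations in $L^2(\R^n)$. The equation for $\bar u$ is It\^o's formula.

\emph{Proof of} (3). The coefficients are admissible with $\lambda=\Lambda=1$. Write $\phi=2\pi x_1$, and let $\langle\cdot\rangle$ be the mean over a period in $x_1$. For $i=1,2$ we have $S_{0,t}x_i=x_i+\chi_i(x_1,t)$, where $\chi_i$ is periodic and
\[
\md\chi_i=\chi_i''\vd t+(\sigma_i+\chi_i'\cos\phi)\vd w_t,\qquad\chi_i(0)=0 .
\]
In particular $\E\chi_i=0$. By \eqref{Sbar} and $\langle\sigma_i\rangle=0$, the $i$th component of $X(\tau)$ is
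\[
\langle\chi_i(\tau)\rangle=\int_0^\tau y_i\vd w_t,\qquad y_i=\langle\chi_i'\cos\phi\rangle=2\pi\langle\chi_i\sin\phi\rangle .
\]
Since $\E y_i=0$, we get $\bar\sigma=0$. Moreover,
\[
\md y_2=-4\pi^2y_2\vd t+\big(\pi+2\pi\langle\chi_2'\sin\phi\cos\phi\rangle\big)\vd w_t .
\]
The noise coefficient here has mean $\pi$, so its second moment is at least $\pi^2$. Therefore $\E y_2(t)^2\ge\frac18(1-\me^{-8\pi^2t})$, and $\Gamma_{22}=\Sigma_{22}\ge\frac18$.

Suppose that $u^\ep(t)$ converged in probability in $L^2(\R^2)$. Then, by (2), $v(\cdot+X_t,t)$ would be a function of $w$. A nonzero $L^2$ function is not invariant under any nontrivial translation, so $X_t$ would also be a function of $w$. This contradicts $\Gamma\ne0$.
\end{proof}

\end{document}
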